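\documentclass[12pt]{iopart}

\begin{document}

\title[The cosmic expansion history in Palatini $f(R)$ gravity]
{The cosmic expansion history in Palatini $f(R)$ gravity: parameters of all
orders and uniqueness of the Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the snap and all higher cosmic parameters in Palatini $f(R)$ gravity,
in both conformal frames, for a universe with dust, radiation and spatial
curvature. We then invert the relation between the Lagrangian and the expansion.
We prove that a Jordan-frame history leading from a standard big bang to a de
Sitter phase is produced by at most one Lagrangian whose derivative $f'$ stays
between two positive constants. We give a necessary and sufficient condition for
this Lagrangian to exist, and show that $f'$ depends stably on the
undifferentiated scale factor. For a flat dust universe whose jerk never exceeds
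1, the Lagrangian always exists and is convex. For $f(R)=R-\mbox{const}/R$ we
correct the published present-day snap from $-0.22$ to $-0.12$.
\end{abstract}

\maketitle

\section{Introduction}

One way to obtain an accelerating universe is to replace the curvature scalar $R$
in the gravitational Lagrangian by a function $f(R)$~\cite{CDTT,Vol}. In the
{\it Palatini} version of such a theory, the metric and the connection are varied
separately. Two metrics then appear~\cite{SF}. Matter couples minimally to the
metric of the {\it Jordan frame}, whereas the connection is the Levi-Civita
connection of a conformally related metric, that of the {\it Einstein frame}.

The expansion is commonly described by the deceleration $q$, the jerk $j$, the
snap $s$ and higher dimensionless derivatives of the scale factor~\cite{Vis}.
Pop\l awski expressed $q$, $j$ and $s$ through $f$ for a flat dust universe in the
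Einstein frame~\cite{Pq,Pj,Ps}. In the Jordan frame, the deceleration and
statefinder parameters have been studied for particular Palatini
Lagrangians~\cite{PSA,LYZ}. Related formulae reach the fifth derivative of the
scale factor in metric $f(R)$ gravity~\cite{CCS} and the fourth in scalar--tensor
gravity~\cite{AP}.

The purpose of such formulae is to learn $f$ from the expansion, and it is usually
held that this cannot be done uniquely~\cite{Ps,MV,Bam}. For the Palatini theory,
Baghram and Rahvar~\cite{BR} found a nonlinear second-order equation for $f'$ as a
function of the redshift $z$. Its coefficients contain two derivatives of the
distance--redshift relation. They integrated it numerically, as did Capozziello,
D'Agostino and Luongo~\cite{CDL}, who fixed the two integration constants by
setting $f'=1$ and $df'/dz=0$ today. These works leave open whether a solution
exists through the whole history, how many solutions are well behaved, and whether
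they define a single-valued function $f(R)$. We have not found these questions
answered elsewhere.

In this work we answer all three. In section~3 we extend the result of~\cite{Ps}
to every order, to both frames, and to a curved universe containing radiation. The
formulae show that no finite set of Jordan-frame parameters, measured at one
instant, can fix $f$. Section~4 contains our main result: the complete history
does fix $f$, with no free integration constant, provided that the gravitational
coupling neither vanishes nor diverges. In section~5 we give criteria, in terms of
the expansion alone, for the existence and convexity of $f$, and we exhibit a
history that no such Lagrangian produces.

\section{The field equations in $f(R)$ gravity}

We set $c=1$ and $\kappa=8\pi G$, and use the signature $(-,+,+,+)$, with $R>0$ in
de Sitter space.\footnote{The conventions of~\cite{Pq,Pj,Ps} follow from
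$\phi\to-\phi$, $f\to-f$. This changes neither the dimensionless parameters nor
the form of $R-\alpha^2/3R$.}
Jordan-frame quantities carry a tilde. The action is
\begin{equation}
S=\frac{1}{2\kappa}\int d^4x\sqrt{-\tilde g}\,f(\phi)+S_m[\tilde g],\qquad
\phi=\tilde g^{\mu\nu}R_{\mu\nu}(\Gamma).
\end{equation}
We assume that $f$ is at least of class $C^2$ and that $F=f'(\phi)$ is positive.
The field equations state that $\Gamma$ is the Levi-Civita connection of
$g_{\mu\nu}=F\tilde g_{\mu\nu}$, and that
$FR_{\mu\nu}-\frac12 f\tilde g_{\mu\nu}=\kappa T_{\mu\nu}$~\cite{Vol,SF}.
The last equation is equivalent to the pair
\begin{equation}
R_{\mu\nu}-\frac12Rg_{\mu\nu}=\frac{\kappa}{F}T_{\mu\nu}-\Lambda g_{\mu\nu},\qquad
\phi F-2f=\kappa\tilde g^{\mu\nu}T_{\mu\nu},
\label{field}
\end{equation}
where $R=\phi/F$ is the curvature scalar of $g_{\mu\nu}$ and
\begin{equation}
\Lambda=\frac{\phi F-f}{2F^2}.
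\label{Lam}
\end{equation}

Consider a Robertson--Walker universe with curvature constant $k$. With
$u=F^{-1/2}$, the scale factors and cosmic times are related by $\tilde a=ua$ and
$d\tilde t=u\,dt$. Matter is conserved in the Jordan frame, so the densities of
dust and radiation are
\begin{equation}
\kappa\tilde\rho_m=3M\tilde a^{-3},\qquad \kappa\tilde\rho_r=3Q\tilde a^{-4},
\end{equation}
with constants $M>0$ and $Q\geq0$. Let a dot denote $d/dt$, and let
$H=\dot a/a$. Equations~(\ref{field}) become
\begin{eqnarray}
& & H^2+\frac{k}{a^2}=\frac{Mu}{a^3}+\frac{Q}{a^4}+\frac{\Lambda}{3},
\label{Fr1}\\
& & \frac{k}{a^2}-\dot H=\frac{3Mu}{2a^3}+\frac{2Q}{a^4},
\label{Fr2}\\
& & 2f-\phi F=\frac{3M}{\tilde a^3}=\frac{3MF^{3/2}}{a^3}.
\label{trace}
\end{eqnarray}
Differentiating (\ref{Fr1}) and using (\ref{Fr2}) gives
\begin{equation}
d\Lambda=-3Ma^{-3}\,du.
\label{Bianchi}
\end{equation}

\section{The snap and higher parameters in $f(R)$ gravity}

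The cosmic parameter of order $n$ is
\begin{equation}
c_n=\frac{1}{aH^n}\frac{d^na}{dt^n},
\end{equation}
so that $c_2=-q$, $c_3=j$, $c_4=s$, and $c_5=l$ is the lerk. The parameters
$\tilde c_n$ are defined in the same way from $\tilde a(\tilde t)$. In this
section $f$ is smooth, and we work where the denominators below do not vanish.

Let $\partial=d/d\ln a$. The logarithmic derivative of (\ref{trace}) yields
\begin{equation}
\partial=\frac{6F(\phi F-2f)}{D}\frac{d}{d\phi},\qquad
D=2F^2+\phi Ff''-6ff''.
\label{der}
\end{equation}
This relation is used in~\cite{Ps} for flat dust, and we see that it holds for all
$k$ and $Q$. Much as in~\cite{AP}, we describe the theory by the running of $F$
and its derivatives:
\begin{equation}
\sigma=-\partial\ln u=\frac{3f''(\phi F-2f)}{D},\qquad
\sigma_i=\partial^{\,i}\sigma.
\label{sigma}
\end{equation}
We also put $\Omega_m=Mu/(a^3H^2)$, $\Omega_r=Q/(a^4H^2)$ and
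$\Omega_k=-k/(aH)^2$. These are explicit functions of $\phi$, because
(\ref{trace}) gives $a$ and (\ref{Fr1}) gives $H$. From (\ref{Fr2}) and
$\partial\ln H=-(1+q)$ we have
\begin{eqnarray}
& & 1+q=\frac32\Omega_m+2\Omega_r+\Omega_k,\qquad
\partial\Omega_m=(2q-1-\sigma)\Omega_m,\nonumber\\
& & \partial\Omega_r=(2q-2)\Omega_r,\qquad \partial\Omega_k=2q\Omega_k.
\label{Om}
\end{eqnarray}

Let $\epsilon=0$ label the Einstein frame and $\epsilon=1$ the Jordan frame. The
scale factor is then $u^\epsilon a$ and the time derivative is
$u^{-\epsilon}H\partial$. Write the $n$th time derivative of the scale factor as
$u^{\epsilon(1-n)}aH^nX_n$, with $X_0=1$. One more differentiation gives
$X_{n+1}={\cal L}_nX_n$, where
\begin{equation}
{\cal L}_n=\partial+1-n(1+q)+(n-1)\epsilon\sigma .
\end{equation}
In particular $X_1=1-\epsilon\sigma$. The parameter of order $n$ in either frame
is therefore
\begin{equation}
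c_n^{(\epsilon)}=\frac{{\cal L}_{n-1}\cdots{\cal L}_1{\cal L}_0\,1}
{(1-\epsilon\sigma)^n}.
\label{all}
\end{equation}
By (\ref{Om}), the numerator is a polynomial in the three density parameters and
the $\sigma_i$, with coefficients that do not depend on $f$.

In the Einstein frame, formula (\ref{all}) gives
\begin{eqnarray}
& & j=1-\Omega_k+2\Omega_r+\frac32\Omega_m\sigma,\label{j}\\
& & s=-qj-12\Omega_r-\frac32\Omega_m\bigl[(1+\sigma)(2+\sigma)-\sigma_1\bigr],
\label{s}\\
& & l=j^2-(1+3q)(s+qj)+48\Omega_r\nonumber\\
& & \qquad+\frac32\Omega_m\bigl[(1+\sigma)(2+\sigma)(3+\sigma)
-3(2+\sigma)\sigma_1+\sigma_2\bigr].\label{l}
\end{eqnarray}
A short way to check the last two is to set
$B=jH^2=(1+\frac32\sigma)Mu/a^3+3Q/a^4+\Lambda/3$, so that $d^3a/dt^3=\dot aB$.
Then $s=-qj+\partial B/H^2$ and $l=j^2+[\partial^2B-(1+3q)\partial B]/H^2$, and
$\partial\Lambda$ follows from (\ref{Bianchi}). The case treated in~\cite{Ps} is
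(\ref{s}) with $\Omega_r=\Omega_k=0$.

For the Jordan frame we put $w=1-\sigma$ and use the identities
$\partial q=q+2q^2-j$ and $\partial j=s+(2+3q)j$. The result is
\begin{eqnarray}
& & w^2\tilde q=wq+\sigma_1,\label{qJ}\\
& & w^3\tilde j=w(j-q\sigma)+(3q+w)\sigma_1-\sigma_2,\\
& & w^4\tilde s=w\bigl[s+3\sigma j+\sigma q(1+q-2\sigma)\bigr]
+3(2q+w)\sigma_2-\sigma_3\nonumber\\
& & \qquad-\bigl[4j+3q^2+(7-11\sigma)q+2w^2+\sigma_1\bigr]\sigma_1.\label{sJ}
\end{eqnarray}

By induction on $n\geq2$, $w^n\tilde c_n$ equals $-\sigma_{n-1}$ plus terms
containing only lower $\sigma_i$. For $i\geq1$, $\sigma_i$ is linear in its
highest derivative $f^{(i+2)}$, with the nonzero coefficient
$6F^2(\phi F-2f)D^{-2}(\partial\phi)^i$. Hence, whatever the present values of
$\phi$, $f$, $f'$ and $f''$ may be, we can choose $f''',\ldots,f^{(n+1)}$ in turn
so that $\tilde c_2,\ldots,\tilde c_n$ take any prescribed values. A determination
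of $f$ in this frame needs global information.

We now apply these formulae to $f(R)=R-\frac{\alpha^2}{3R}$, with $k=Q=0$. In
terms of $x=\alpha^2/\phi^2$ we have $F=1+x/3$ and $\partial x=2\sigma(3+x)$, and
\begin{eqnarray}
& & q=\frac{3-5x}{6-4x},\qquad \sigma=\frac{3x(1-x)}{3+7x-2x^2},\nonumber\\
& & \sigma_1=\frac{6\sigma(3+x)(3-6x-5x^2)}{(3+7x-2x^2)^2}.
\end{eqnarray}
Acceleration begins at $x=3/5$, where $\sigma=1/9$ and $\sigma_1=-100/729$.
Equation (\ref{s}) gives
\begin{equation}
s_t=-\frac{1810}{729}\approx-2.48.
\end{equation}
For the present epoch we take $|\phi_0|=(1.05\pm0.01)\alpha$, as in~\cite{Pq,Ps}.
At the central value $q=-0.6472$, $\sigma=0.03284$ and $\sigma_1=-0.0850$, and we
obtain
\begin{equation}
s_0=-0.12^{+0.19}_{-0.18}.
\end{equation}

These numbers differ from $s_t=-2.68$ and $s_0=-0.22$, given in the arXiv text
of~\cite{Ps}. The cause is one coefficient. The numerator of the jerk there
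contains $18f^2f'^2-162f^3f''+189\phi f^2f'f''$. In its derivative, $f^2f'f''$ has
the coefficient $36-486+189=-261$, whereas $-267$ is printed. The difference
shifts $s_t$ by $-0.198$ and $s_0$ by $-0.101$, which accounts for both
discrepancies.

At the same central $\phi_0$ we have $\sigma_2=0.1835$ and $\sigma_3=-0.1954$.
Equations (\ref{qJ})--(\ref{sJ}) then give $\tilde q_0=-0.76$, $\tilde j_0=0.99$
and $\tilde s_0=0.26$. The snap thus has opposite signs in the two frames.

\section{The Lagrangian from the expansion history}

The conformal time $\eta$, defined by $d\eta=dt/a=d\tilde t/\tilde a$, is common
to both frames. From now on a prime on any quantity other than $f$ denotes
$d/d\eta$. Let $y=1/a$. Then $H=-y'$, $\dot H=-yy''$ and $u=\tilde ay$, and
(\ref{Fr2}) becomes an equation of Emden--Fowler type:
\begin{equation}
y''+ky=Py^3,\qquad P=\frac32M\tilde a+2Q.
\label{EF}
\end{equation}
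Equations (\ref{Lam}), (\ref{Fr1}) and (\ref{trace}) give the remaining quantities
algebraically:
\begin{eqnarray}
& & \Lambda=3\bigl[y'^2+ky^2-(M\tilde a+Q)y^4\bigr],\qquad
R=4\Lambda+3M\tilde ay^4,\nonumber\\
& & F=(\tilde ay)^{-2},\qquad \phi=FR,\qquad f=F^2(R-2\Lambda).
\label{rec}
\end{eqnarray}

Conversely, take a positive solution of (\ref{EF}) and define these quantities by
(\ref{rec}). Then (\ref{Lam}) and (\ref{Fr1})--(\ref{Bianchi}) hold. It remains to
check that $F$ is the slope of $f$. Since $f=\phi F-2\Lambda F^2$,
equation (\ref{Bianchi}) gives
\begin{eqnarray}
& & df-F\,d\phi=F(R-4\Lambda)\,dF-2F^2d\Lambda\nonumber\\
& & \qquad=3Muy^3F^2\,d\ln(Fu^2)=0.
\label{contact}
\end{eqnarray}
It also gives
\begin{equation}
\frac{dR}{d\ln\tilde a}=-9M\tilde ay^4=-\frac{9Mu^4}{\tilde a^3},\qquad
\frac{d\phi}{d\ln\tilde a}=-F\Delta,
\label{mono}
\end{equation}
where
\begin{equation}
\Delta=9M\tilde ay^4+2R\theta,\qquad \theta=\frac{d\ln u}{d\ln\tilde a}.
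\end{equation}
Wherever $\phi'\neq0$, the curve (\ref{rec}) is thus the graph of a $C^2$
Lagrangian that produces the given expansion.

If the Einstein-frame history $a(\eta)$ is given, the problem is now solved.
Equation (\ref{EF}) yields $\tilde a$, and (\ref{rec}) yields the only possible
$f$, without any integration.

Atoms, however, couple to $\tilde g_{\mu\nu}$, so spectroscopy measures
$1+z=\tilde a_0/\tilde a$. Since $\eta_0-\eta$ is the comoving distance, a Hubble
diagram provides the function $\tilde a(\eta)$, and (\ref{EF}) must be solved for
$y$. This equation is equivalent to that of~\cite{BR} under the substitution
$F=(\tilde ay)^{-2}$. In the form (\ref{EF}) it contains no derivative of the
data, and it obeys a comparison principle.

We fix $M$, $Q$ and $k$. By a {\it history} we mean a positive $C^3$ function
$\tilde a(\eta)$ on a finite interval $0<\eta<\eta_\infty$, with $\tilde a'>0$ and
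with the following limits. As $\eta\to0$, $\tilde a/\eta^\nu$ tends to a positive
constant, where $\nu=1$ if $Q>0$ (a radiation era) and $\nu=2$ if $Q=0$ (a matter
era). As $\eta\to\eta_\infty$, $\tilde a\to\infty$ and the Hubble parameter
$\tilde H=-(1/\tilde a)'$ tends to a constant $H_\infty>0$. For both values of
$\nu$,
\begin{equation}
P\sim A\eta^{2\nu-2}\qquad(\eta\to0)
\end{equation}
with some $A>0$. We call a Lagrangian that produces the history {\it regular} if
$F$ stays between two positive constants along it. Both $R-\mbox{const}$ and
$R-\frac{\alpha^2}{3R}$ are regular. Since $y=1/(\tilde a\sqrt F)$, regularity
implies
\begin{equation}
y\to\infty\quad(\eta\to0),\qquad y\to0\quad(\eta\to\eta_\infty).
\label{BC}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it
(a) For every history, the problem (\ref{EF}), (\ref{BC}) has exactly one positive
solution. The corresponding $F$ has finite positive limits at both ends.

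(b) A regular Lagrangian producing the history exists if and only if this solution
has $\Delta>0$ throughout. It is then unique on the range of $\phi$ that is
traversed, and it is given by (\ref{rec}).

(c) For two histories on the same interval,}
\begin{equation}
\sup_\eta\Bigl|\ln\frac{F_1}{F_2}\Bigr|\leq
3\sup_\eta\Bigl|\ln\frac{\tilde a_1}{\tilde a_2}\Bigr|.
\label{stab}
\end{equation}

Our proof uses the barrier methods developed for boundary blow-up in semilinear
elliptic equations~\cite{Kel,Oss,CR}. We give it in full, because $P$ diverges at
one end of the interval and $k$ may have either sign. The basic tool is the
following. Let positive functions satisfy $y_1''+ky_1\geq P_1y_1^3$ and
$y_2''+ky_2\leq P_2y_2^3$. At an interior maximum of $y_1/y_2$ we have
$y_1'/y_1=y_2'/y_2$ and $y_1''/y_1\leq y_2''/y_2$, and hence
\begin{equation}
P_1y_1^2\leq P_2y_2^2.
\label{comp}
\end{equation}

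{\it Upper bound.} Let $y$ be a positive solution of (\ref{EF}) on
$|\eta-\eta_*|\leq\beta$. The function $y_2=[\beta^2-(\eta-\eta_*)^2]^{-1}$
satisfies $y_2''+ky_2\leq(8\beta^2+|k|\beta^4)y_2^3$, and $y/y_2$ vanishes at both
ends. By (\ref{comp}),
\begin{equation}
y(\eta_*)^2\leq\frac{8+|k|\beta^2}{\beta^2\min P},
\label{KO}
\end{equation}
where the minimum is taken over this interval. The choice $\beta=\eta_*/2$ shows
that every positive solution on $(0,\eta_\infty)$ is $O(\eta^{-\nu})$ as
$\eta\to0$.

{\it Lower bound.} Choose $\eta_1$ so small that $4|k|\eta_1^2\leq1$ and
$P\leq2A\eta^{2\nu-2}$ on $(0,\eta_1]$. For $0\leq\delta\leq\eta_1$, the function
$\psi_\delta=(\eta+\delta)^{-\nu}-(\eta_1+\delta)^{-\nu}$ satisfies on
$(0,\eta_1)$
\begin{equation}
\psi_\delta''+k\psi_\delta\geq(\eta+\delta)^{-\nu-2}
\geq\eta^{2\nu-2}\psi_\delta^3 .
\end{equation}
By (\ref{comp}), an interior maximum of $\psi_\delta/y$ is at most $\sqrt{2A}$. If
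$y$ obeys (\ref{BC}) and $\delta>0$, this ratio vanishes at $0$ and at $\eta_1$.
Letting $\delta\to0$ we obtain $y\geq\psi_0/\sqrt{2A}$.

{\it The early limit.} For a solution obeying (\ref{BC}), the two bounds show that
$v=\eta^\nu y$ stays between positive constants as $\tau=\ln\eta\to-\infty$.
Equation (\ref{EF}) then reads
\begin{equation}
v_{\tau\tau}-(2\nu+1)v_\tau=v\bigl[Av^2-\nu(\nu+1)\bigr]+o(1).
\label{v}
\end{equation}
If $v$ had no limit, it would approach its upper limit along local maxima and its
lower limit along local minima. Equation (\ref{v}) would then give
$A(\limsup v)^2\leq\nu(\nu+1)\leq A(\liminf v)^2$, a contradiction. So $v$ has a
limit, and the right-hand side of (\ref{v}) tends to a constant $C$. Integration
gives $v_\tau=C\tau+o(\tau)$, and $C=0$ because $v$ is bounded. Thus
\begin{equation}
\eta^\nu y\to\sqrt{\nu(\nu+1)/A},
\label{early}
\end{equation}
and $F$ has a finite positive limit at the big bang.

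{\it The late limit.} Near $\eta_\infty$, $y''\geq-|k|y$ is bounded below, so $y'$
tends to a finite value or to $+\infty$. Since $y>0$ and $y\to0$, the limit is a
number $-h\leq0$. Hence $y=O(\eta_\infty-\eta)$. Because
$1/\tilde a\sim H_\infty(\eta_\infty-\eta)$, it follows that $Py^2\to0$. The
equation $y''=(Py^2-k)y$, read as a linear equation, therefore has a coefficient
continuous up to $\eta_\infty$, and $h=0$ would force $y\equiv0$. So $h>0$ and
$F\to(H_\infty/h)^2$.

{\it Existence.} We use the theorem on lower and upper solutions~\cite{DH}. Let
$G$ be continuous, and let $y_-\leq y_+$ satisfy $y_-''\geq G(\eta,y_-)$ and
$y_+''\leq G(\eta,y_+)$ on a compact interval. Then for any end values between
those of $y_-$ and $y_+$, the equation $y''=G(\eta,y)$ has a solution with
$y_-\leq y\leq y_+$. We take $\delta_n\to0$, the interval
$[\delta_n,\eta_\infty-\delta_n]$, $y_-=0$, and a large constant for $y_+$. This
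gives solutions $y_n\geq0$ of (\ref{EF}) with
\begin{equation}
y_n(\delta_n)=\delta_n^{-\nu},\qquad y_n(\eta_\infty-\delta_n)=0 .
\end{equation}
They are positive in the interior, since a double zero would force $y_n\equiv0$.
By (\ref{KO}) and (\ref{EF}), $y_n$ and $y_n''$ are bounded on compact subsets of
$(0,\eta_\infty)$, uniformly for large $n$. A subsequence therefore converges,
with two derivatives, to a solution $y\geq0$.

The ratio $\psi_0/y_n$ is at most 1 at $\delta_n$ and vanishes at $\eta_1$, so it
does not exceed $\max(1,\sqrt{2A})$ in between. Hence $y\to\infty$ as $\eta\to0$,
and $y>0$ everywhere. Next let $\chi''+k\chi=0$, $\chi(\eta_\infty)=0$,
$\chi'(\eta_\infty)=-1$, and choose $\eta_2$ with $\chi>0$ on
$[\eta_2,\eta_\infty)$. By (\ref{comp}) with $P_2=0$, the ratio $y_n/\chi$ has no
interior maximum on $[\eta_2,\eta_\infty-\delta_n]$, so it is largest at $\eta_2$.
In the limit $y\leq y(\eta_2)\chi/\chi(\eta_2)$, and both conditions (\ref{BC})
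hold.

{\it Uniqueness and stability.} Let $y_1$ and $y_2$ solve (\ref{EF}), (\ref{BC})
for two histories with $|\ln(\tilde a_1/\tilde a_2)|\leq\mu$. Then also
$|\ln(P_1/P_2)|\leq\mu$. Put $r=y_1/y_2$ and $W=y_2^2r'=y_1'y_2-y_1y_2'$, so that
\begin{equation}
W'=y_1y_2\,(P_1y_1^2-P_2y_2^2).
\label{W}
\end{equation}
Thus $W'>0$ wherever $r^2>e^\mu$. By (\ref{early}), $r^2\to A_2/A_1\leq e^\mu$ as
$\eta\to0$. If $r^2$ exceeded $e^\mu$ anywhere, there would be a point with
$r^2>e^\mu$ and $W>0$. From that point on, $r$ and $W$ would both keep increasing.
But $W\to0$ at $\eta_\infty$, because there $y_1,y_2\to0$ with bounded
derivatives. Hence $r^2\leq e^\mu$, and by symmetry $|\ln r^2|\leq\mu$. The case
$\mu=0$ completes (a), and $F=(\tilde ay)^{-2}$ gives (c).

{\it The Lagrangian.} A regular Lagrangian yields a solution of (\ref{EF}),
(\ref{BC}), so it must be the curve (\ref{rec}) built from the unique $y$.
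Differentiating (\ref{trace}) gives
$(F-\phi f'')\phi'=-9M\tilde a'/\tilde a^4\neq0$, so $\Delta$ never vanishes.
By (\ref{rec}) and (\ref{mono}), $R$ decreases from $+\infty$ to $12h^2$, and in
particular
\begin{equation}
R>12h^2>0.
\label{Rpos}
\end{equation}
Thus $\phi=FR$ starts from $+\infty$, and the sign of $\Delta$ is positive.
Conversely, if $\Delta>0$, then (\ref{rec}) defines a Lagrangian by
(\ref{contact}), and it is regular by (a). This proves (b) and the theorem.

\medskip
As a first application, take a $\Lambda CDM$ history,
$\tilde H^2+k/\tilde a^2=M/\tilde a^3+Q/\tilde a^4+\Lambda_0/3$. The function
$y=1/\tilde a$ solves (\ref{EF}), (\ref{BC}). Hence $f(R)=R-2\Lambda_0$ is the
only regular Palatini Lagrangian with this expansion. In general, multiplying $M$
and $Q$ by $\lambda$ multiplies $y$ by $\lambda^{-1/2}$, leaves $\phi$ unchanged
and multiplies $f$ by $\lambda$. For a dust universe, the history therefore fixes
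$f$ up to a constant factor even if the density is unknown.

The proof also covers a history known only up to the present time $\eta_0$.
{\it For each $F_0>0$, equation (\ref{EF}) has exactly one positive solution on
$(0,\eta_0]$ for which $F(\eta_0)=F_0$ and $F$ is bounded.} For existence, we
impose $y_n(\eta_0)=1/(\tilde a_0\sqrt{F_0})$ at the right end. The $y_n$ are
uniformly bounded near $\eta_0$, because $Py_n^2\leq k$ at an interior maximum, so
a subsequence converges up to that end. For uniqueness, the argument following
(\ref{W}), with $P_1=P_2$, gives $r\leq\max(1,r(\eta_0))$ for any two solutions
with bounded $F$. This inequality also shows that a change in $F_0$ changes $F$ at
every earlier time by at most the same factor.

The present value of $dF/dz$ is therefore not free. If it is prescribed together
with $F_0$, as in~\cite{CDL}, then for all values but one the solution cannot be
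continued to the big bang with $F$ positive and bounded.

\section{The jerk parameter and the shape of the Lagrangian}

The condition $\Delta>0$ refers to the solution of (\ref{EF}). We now give
conditions that refer only to the history. Put $\tilde y=1/\tilde a$, and define
$\gamma(\eta)$ by $\tilde y''+k\tilde y=\gamma P\tilde y^3$. With
$\tilde\Omega_k=-k/(\tilde a\tilde H)^2$, this means
\begin{equation}
\gamma=\frac{\tilde a^4\tilde H^2}{P}\,(1+\tilde q-\tilde\Omega_k).
\end{equation}
For flat dust, $\gamma$ is proportional to the diagnostic $\Xi$ of~\cite{BR}. The
identity $d^2\tilde H/d\tilde t^2=\tilde H^3(\tilde j+3\tilde q+2)$ gives
\begin{equation}
\frac{d\gamma}{d\ln\tilde a}=-\frac{\tilde a^4\tilde H^2}{P}J,\qquad
J=\tilde j-1+\tilde\Omega_k-\frac{2Q}{P}(1+\tilde q-\tilde\Omega_k).
\label{J}
\end{equation}
The jerk excess $J$ vanishes for the $\Lambda CDM$ history above. For flat dust it
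is $\tilde j-1$.

\medskip\noindent{\bf Theorem 2.} {\it
(a) If $J\leq0$ throughout a history and $J\not\equiv0$, then the regular
Lagrangian exists, and $f''>0$ at all times.

(b) If $J\geq0$ throughout and $J\not\equiv0$, then $F$ increases strictly with
time, and the regular Lagrangian, if it exists, has $f''<0$ at all times.

(c) If $k=Q=0$ and $0<\gamma_-\leq\gamma\leq\gamma_+$ with constants
$\gamma_+\leq1.3\,\gamma_-$, then the regular Lagrangian exists, whatever the sign
of $J$.}

\medskip
To prove this, we apply (\ref{W}) to $y_1=y$ and $y_2=\tilde y$, whose ratio is
$u$:
\begin{equation}
W=\frac{u'}{\tilde a^2},\qquad W'=p\,(u^2-\gamma),\qquad
p=\frac{Pu}{\tilde a^4}>0.
\label{Wu}
\end{equation}
We need two facts about the ends. First, $W\to0$ at $\eta_\infty$, as before.
Second, $u^2-\gamma$ cannot stay bounded away from zero as $\eta\to0$. Indeed,
$p$ behaves like $\eta^{-2\nu-2}$, so we would have
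$|W|\geq\mbox{const}\cdot\eta^{-2\nu-1}$ and $|u'|\geq\mbox{const}/\eta$, whereas
$u$ has a finite limit.

In case (a), $\gamma$ is nondecreasing by (\ref{J}). Suppose that $W<0$ at some
point. If $u^2\leq\gamma$ there, then $u$ and $W$ both keep decreasing at later
times, which contradicts the first fact. If $u^2>\gamma$ there, we follow the
solution backwards. Then $W$ remains negative and $u^2-\gamma$ grows, which
contradicts the second fact. Hence $W\geq0$.

Moreover, $(W'/p)'=2uu'-\gamma'\leq2u\tilde a^2W$. By the strong maximum
principle~\cite{PW}, a nonnegative function obeying this inequality is either
positive everywhere or identically zero. The latter would make $\gamma=u^2$
constant and $J\equiv0$. So $\theta>0$, and $\Delta>0$ by (\ref{Rpos}). Both
$F'$ and $\phi'$ are negative, whence $f''>0$. Case (b) follows by reversing the
inequalities: $W<0$, so $F'>0$, while a regular Lagrangian has $\phi'<0$.

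In case (c), the second fact shows that the initial value of $u^2$ lies in
$[\gamma_-,\gamma_+]$. If $u^2$ left this interval, there would be a point outside
it at which $W$ and $W'$ have the same sign, and $|W|$ would grow from then on.
The first fact excludes this, so $\gamma_-\leq u^2\leq\gamma_+$. Put
$b=\gamma_+/\gamma_-$. Integrating
$d\tilde H^2/d\ln\tilde a=-3M\gamma/\tilde a^3$ gives
\begin{equation}
H_\infty^2+M\gamma_-\tilde a^{-3}\leq\tilde H^2\leq
H_\infty^2+M\gamma_+\tilde a^{-3}.
\end{equation}
Thus $\omega=M\gamma_-/(\tilde a^3\tilde H^2)$ is at most 1. Regarding $\tilde H$
as a function of the scale factor, we also have
$\tilde H(\xi\tilde a)\geq b^{-1/2}\xi^{-3/2}\tilde H(\tilde a)$ for $\xi\geq1$.
We now integrate (\ref{Wu}) from $\eta$ to $\eta_\infty$, using
$d\eta=d\ln\tilde a/(\tilde a\tilde H)$ and $\theta=\tilde aW/(u\tilde H)$:
\begin{eqnarray}
& & |\theta|\leq\frac{\tilde a}{u\tilde H}\cdot
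\frac{3M\sqrt{\gamma_+}\,(\gamma_+-\gamma_-)}{2\tilde a^4}\cdot
\frac{\sqrt b}{\tilde H}\int_1^\infty\xi^{-7/2}d\xi\nonumber\\
& & \qquad\leq\frac35\,b(b-1)\,\omega\leq0.234\,\omega .
\end{eqnarray}
By (\ref{rec}), $0<R\leq12y'^2=12u^2\tilde H^2(1-\theta)^2$, and also
$9M\tilde ay^4=9Mu^4/\tilde a^3\geq9u^2\tilde H^2\omega$. Therefore
\begin{equation}
\Delta\geq u^2\tilde H^2\omega\,\bigl[9-24\,(1.234)^2(0.234)\bigr]>0,
\end{equation}
since the subtracted number is less than $8.6$. This completes the proof.

\medskip
Lastly, we show that some condition on the history is necessary. Let $k=Q=0$ and
$N=\ln a$. Take a smooth function $\sigma(N)$ with $0\leq\sigma\leq\frac12$, which
vanishes for $|N-N_*|\geq1$ and equals $\frac12$ at $N_*$. For $h>0$ define
\begin{equation}
u=\exp\Bigl(-\int_{-\infty}^N\sigma\,dN\Bigr),\qquad
H^2=h^2+3M\int_N^\infty ue^{-3N}dN.
\end{equation}
The function $\tilde a=ua$ is increasing. Near each end it is a constant multiple
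of $a$, and $H^2$ is linear in $a^{-3}$ there, so $\tilde a$ is a history.
Equation (\ref{Fr2}) holds, so $y=1/a$ is the solution of theorem~1. At $N_*$ we
have $\theta=-\sigma/(1-\sigma)=-1$, and (\ref{Rpos}) gives
$\Delta<9Me^{-3N_*}-24h^2$. This is negative for large $N_*$. No regular
Lagrangian produces such a history.

\section{Summary}

We obtained the cosmic parameters of all orders in Palatini $f(R)$ gravity,
equation (\ref{all}), in both conformal frames and with radiation and curvature
included. For $f(R)=R-\frac{\alpha^2}{3R}$, with the value of $\phi_0$ used
in~\cite{Ps}, the Einstein-frame snap is $s_0=-0.12^{+0.19}_{-0.18}$.

We reduced the inverse problem to the boundary value problem (\ref{EF}),
(\ref{BC}), and proved that it has exactly one positive solution. Among regular
Lagrangians, the background expansion therefore determines $f$. The two
integration constants of the usual reconstruction are fixed by the behaviour of
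$f'$ at the big bang and in the de Sitter future. If only the past is known, one
constant remains, namely the present value of $f'$. Some histories admit no
regular Lagrangian. A history whose jerk excess is never positive always admits
one, and it is convex.

The uniqueness concerns only the curvatures that the universe traverses. The
estimate (\ref{stab}) compares histories at equal conformal time over their whole
length, which is more than any survey covers. Our results also concern the
background alone. The matter power spectrum places strong limits on $f''$ in
Palatini gravity~\cite{Koi,LCC}, and a reconstructed Lagrangian must still pass
them. Since that Lagrangian is unique, a failure would exclude every regular
Palatini theory as an explanation of the given history.

\end{document}
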